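\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bX}{\mathbf X}
\newcommand{\vA}{\mathcal A}
\newcommand{\vE}{\mathcal E}
\newcommand{\vH}{\mathcal H}
\newcommand{\vK}{\mathcal K}
\newcommand{\vL}{\mathcal L}
\newcommand{\vO}{\mathcal O}
\newcommand{\vU}{\mathcal U}
\newcommand{\Tp}{\mathcal T_{\mathrm p}}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\lr}{\mathrm{lr}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\slim}{s-lim}
\DeclarePairedDelimiter\inp\langle\rangle
\DeclarePairedDelimiter\abs\lvert\rvert
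\DeclarePairedDelimiter\norm\lVert\rVert
\newcommand\Step[1]{\par\medskip\noindent\textbf{#1.}\enspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[The long-range $N$-body scattering matrix]{The long-range $N$-body
scattering matrix, a short proof of weak continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N$-body Schr\"odinger operators whose pair potentials decay with an
exponent $\mu>\sqrt3-1$, Skibsted proved that each entry of the scattering
matrix is weakly continuous away from thresholds and eigenvalues, whether or
not the channel eigenfunctions decay. We give a short proof under the same
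hypotheses. It rests on an explicit quasi-mode whose phase depends on the
internal cluster variables through Graf's vector field. The error is controlled
by a virial estimate for the eigenfunction and one radiation estimate of Yafaev
type. The only $N$-body input is the limiting absorption principle. The same
argument gives the existence of the channel wave operators and the strong
continuity of the wave matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Derezi\'nski \cite{De} proved that modified channel wave operators
$W^\pm_\alpha$ exist and are complete for $N$-body systems with pair potentials
of order $\abs{x^a}^{-\mu}$, $\mu>\sqrt3-1$. The exponent had been found by
Enss \cite{En} for three bodies. This defines the fibers
$S_{\beta\alpha}(\lambda)$ of $(W_\beta^+)^*W_\alpha^-$ for almost every energy
$\lambda$. For short-range potentials Yafaev \cite{Ya1,Ya2} showed that the
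fibers are weakly continuous away from thresholds and eigenvalues, and Skibsted
\cite{Sk1} extended this to all $\mu>\sqrt3-1$. The difficulty is that a
threshold eigenfunction of a subsystem need not be better than square
integrable. Channels with decaying eigenfunctions are much easier, see
\cite{As} and \cite[Section~2]{Sk1}.

To our knowledge the proof in \cite{Sk1} is the only one for the general case,
and the later papers \cite{Sk2,Sk3} build on it. It localizes in phase space by
functions of several non-commuting observables adapted from \cite{De}. This
calls for a commutator calculus, eight families of Kato smoothness bounds,
microlocal resolvent estimates and a Sommerfeld uniqueness theorem. We reprove
the theorem with differential operators and multiplication operators only.

Here is the idea. Let $u(y)$ be the channel eigenfunction, $z$ the
inter-cluster variable, $r=\abs z$, and $I$ the long-range inter-cluster
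potential. The product of $u$ with a modified spherical wave in $z$ solves the
Schr\"odinger equation up to the factor
\[
 I(y+z)-I(z)=\vO(\abs y r^{-1-\mu}),
\]
which is of short range only if $\abs y\lesssim r^\delta$ with $\delta<\mu$.
The work in \cite{Sk1} goes into cutting off the region $\abs y\gtrsim
r^\delta$. We keep this region and absorb the factor into the phase $\theta$ of
the wave. This creates a new error $\nabla_y\theta\cdot\nabla u$, which a
priori is only of order $r^{-\mu}$. Two observations finish the construction.
\begin{enumerate}[i)]
\item In the phase we may replace $y$ by Graf's vector field $\omega_R(y)$ at
 scale $R=r^\delta$. Then $\nabla u$ enters only through $(D\omega_R)\nabla u$,
 and the virial theorem gives $\norm{(D\omega_R)\nabla u}=\vO(R^{-\mu/2})$. The
 new error is therefore of order $r^{-\mu-\delta\mu/2}$. It is of short range
 for some $\delta<\mu$ exactly when $\mu>\sqrt3-1$.
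\item One conical cut-off is still needed, to avoid the other collision planes.
 We take it to be a function of $\nabla m$, where $m$ is one of Yafaev's convex
 functions. By the chain rule its error factors through $(\nabla^2m)\nabla$,
 which is the operator controlled by Yafaev's radiation estimate.
\end{enumerate}

Much of this is borrowed. Deducing continuity from a factorization through Kato
smooth operators \cite{Ka} is the scheme of \cite{Ya2,Sk1}. The two convex
functions are due to Graf \cite{Gr} (we follow the form in \cite{De}) and to
Yafaev \cite{Ya1}; see also \cite{HS}. The radiation estimate is from
\cite{Ya1}. The use of Graf's field at an intermediate scale comes from
\cite{De}, where it is applied to the dynamics rather than to an eigenfunction.
Phases obtained by integrating a potential along rays go back to \cite{Do,IK}.
The new ingredient, as far as we know, is the quasi-mode described in i) and
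ii). We prove everything we need about the convex functions.

Sections~\ref{sec:prelim} and~\ref{sec:main} contain the setting and the main
result, Theorem~\ref{thm:main}. Sections~\ref{sec:convex} and~\ref{sec:comm}
supply the convex functions and the two estimates. The quasi-mode is built in
Section~\ref{sec:quasi}, and the proof is completed in
Section~\ref{sec:formula}, with a one-dimensional stationary phase computation
left to Appendix~\ref{sec:app}. In Section~\ref{sec:further} we recover the
wave matrices and the almost everywhere unitarity of \cite{Sk1}. Only the
latter uses the completeness theorem of \cite{De}. We do not treat the spatial
asymptotics of generalized eigenfunctions studied in \cite{Sk1}, nor the
conjecture made there that unitarity holds at every non-threshold energy.

\subsection{An example, Coulomb systems}\label{subsec:coulomb}
For $N$ charged particles in dimension at least three, consider
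\[
 H=-\sum_{j}\frac1{2m_j}\Delta_{x_j}+\sum_{i<j}\frac{q_iq_j}{\abs{x_i-x_j}}
\]
with the center of mass removed. Splitting each pair potential into a compactly
supported part and a smooth part, we see that Condition~\ref{cond} below holds
with any $\mu<1$. Define the wave operators with Dollard's modifier
$t\xi^2+\int_1^tI_a(2\tau\xi)\,\d\tau$, where $I_a$ is the Coulomb interaction
between the clusters of $a$. Theorem~\ref{thm:main} and
Corollary~\ref{cor:full} then give the following.

\begin{thm}[{\cite[Theorem~1.1]{Sk1}}]
Outside the thresholds and eigenvalues of $H$, the Coulomb scattering matrix is
a weakly continuous family of contractions. At almost every such energy it is
unitary and strongly continuous.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{The model and the limiting absorption principle}
Let $\bX$ be a finite-dimensional Euclidean space. Let
$\{\bX_a\}_{a\in\vA}$ be a finite family of distinct subspaces which is stable
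under intersection and contains $\bX_{a_{\min}}=\bX$ and
$\bX_{a_{\max}}=\{0\}$. Put $\bX^a=\bX_a^\perp$, and write $x_a=\pi_ax$ and
$x^a=\pi^ax$ for the orthogonal projections onto $\bX_a$ and $\bX^a$. The
relation $b\le a$ means $\bX^b\subseteq\bX^a$. We write
$\inp x=(1+\abs x^2)^{1/2}$, $\hat x=x/\abs x$, $\vH=L^2(\bX)$ and
$L^2_s=\inp x^{-s}\vH$, and $\vH^1,\vH^2$ are the usual Sobolev spaces. Inner
products are linear in the second argument. The following hypothesis is that
of \cite{Sk1}, and it is in force throughout.

\begin{cond}\label{cond}
There is $\mu\in(\sqrt3-1,1)$ such that for each $b\ne a_{\min}$ the potential
$V_b=V^b_\sr+V^b_\lr$ is a sum of real functions on $\bX^b$ with these
properties:
\begin{enumerate}[(1)]
\item $V^b_\sr(1-\Delta)^{-1}$ is compact and
 $\abs{x^b}^{1+\mu}V^b_\sr(1-\Delta)^{-1}$ is bounded on $L^2(\bX^b)$.
\item $V^b_\lr$ is smooth, and
 $\partial^\gamma V^b_\lr=\vO(\inp{x^b}^{-\mu-\abs\gamma})$ for all $\gamma$.
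\end{enumerate}
\end{cond}

With $V_{a_{\min}}=0$, let $H^a=-\Delta+\sum_{b\le a}V_b(x^b)$ on $L^2(\bX^a)$,
and let $H=H^{a_{\max}}$. The domains are the Sobolev spaces of order two. We
have
\[
 H=H^a+p_a^2+I^\lr_a+I^\sr_a,\qquad p_a=-\i\nabla_{x_a},\quad
 I_a^{\lr}=\sum_{b\not\le a}V^b_{\lr},\quad
 I_a^{\sr}=\sum_{b\not\le a}V^b_{\sr}.
\]
Let $\Tp$ be the set of all eigenvalues of all the $H^a$, that is, the
thresholds together with the eigenvalues of $H$. Let $E$ be the spectral
measure of $H$.

We quote the limiting absorption principle, which goes back to \cite{PSS}. For
the present class of potentials see \cite[Subsection~1.1 and
Corollary~1.9]{AIIS}. \emph{The set $\Tp$ is closed and countable. For $s>1/2$
the limits $(H-\lambda\mp\i0)^{-1}$ exist in the norm of
$\vL(L^2_s,L^2_{-s})$, locally uniformly in $\lambda\in\R\setminus\Tp$.} By
Stone's formula,
\begin{equation}\label{eq:density}
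 E(\d\lambda)=E'(\lambda)\,\d\lambda\ \text{ on }\R\setminus\Tp,\quad
 \text{with $E'(\cdot)$ continuous in }\vL(L^2_s,L^2_{-s}).
\end{equation}
Hence $\inp x^{-s}$ is $H$-smooth on every compact interval
$\Lambda\subset\R\setminus\Tp$, see \cite{Ka} or \cite[Section~XIII.7]{RS}. The
operator $\inp x^{-s}H\inp x^s-H$ is of first order with bounded coefficients,
so $\norm{\inp x^{-s}\phi}_{\vH^2}\le C\norm{\inp x^{-s}H\phi}
+C\norm{\inp x^{-s}\phi}$. It follows that
\begin{equation}\label{eq:kato}
 \int_\R\norm{\inp x^{-s}\e^{-\i tH}\phi}_{\vH^2}^2\,\d t\le C\norm\phi^2,
 \qquad\phi\in\ran E(\Lambda).
\end{equation}

Since $\mu+\mu^2/2>1$, we can fix $\delta\in(0,\mu)$ such that
\begin{equation}\label{eq:param}
 \sigma:=\min\{1+\mu-\delta,\ \mu+\delta\mu/2\}>1.
\end{equation}
Note that $\sigma\le\mu+\delta\le2\mu\le1+\mu$. In particular
Condition~\ref{cond} gives, for any $c>0$,
\begin{equation}\label{eq:sr}
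 \norm[\big]{\inp x^{\sigma/2}1_{\{\inp{x^b}\ge c\inp x\}}V^b_\sr\phi}
 \le C\norm{\inp x^{-\sigma/2}\phi}_{\vH^2}.
\end{equation}

\subsection{Modifiers and channel wave operators}
A \emph{channel} is a triple $\alpha=(a,\lambda^\alpha,u^\alpha)$ with
$a\ne a_{\max}$, $H^au^\alpha=\lambda^\alpha u^\alpha$ and
$\norm{u^\alpha}=1$. Put
\[
 n_a=\dim\bX_a,\qquad \bX_a'=\bX_a\setminus\bigcup_{b\not\le a}\bX_b,\qquad
 \vE^\alpha=(\lambda^\alpha,\infty)\setminus\Tp.
\]
Let $C_a$ be the unit sphere of $\bX_a$. Its open subset $C_a'=C_a\cap\bX_a'$
has full measure. With $\hat\varphi$ the unitary Fourier transform, the formula
\[
 (F_\alpha\varphi)(\lambda,\hat\xi)=2^{-1/2}k^{(n_a-2)/2}\hat\varphi(k\hat\xi),
 \qquad k=\sqrt{\lambda-\lambda^\alpha},
\]
defines a unitary map $L^2(\bX_a)\to L^2(\vE^\alpha;L^2(C_a))$. It turns
$k_\alpha=p_a^2+\lambda^\alpha$ into multiplication by $\lambda$. We abbreviate
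$\varphi^\alpha_{f,g}=F_\alpha^{-1}(f\otimes g)$.

Our reference modifier is
\[
 S_a^0(\xi,t)=t\xi^2+\int_0^tI_a^\lr(2\tau\xi)\,\d\tau,\qquad t\in\R.
\]
Call a real function $S_a(\xi,t)$, measurable in $\xi$, \emph{admissible} if
$S_a(\xi,-t)=-S_a(-\xi,t)$ and if, as $t\to+\infty$, the difference $S_a-S^0_a$
converges pointwise on $\bX_a'$ to a continuous function $\vartheta_a$. The
channel wave operators are
\begin{equation}\label{eq:W}
 W_\alpha^\pm=\slim_{t\to\pm\infty}\e^{\i tH}U_\alpha(t),\qquad
 U_\alpha(t)\varphi=u^\alpha\otimes
 \e^{-\i(S_a(p_a,t)+\lambda^\alpha t)}\varphi.
\end{equation}

\begin{remarks}\label{rem:mod}
\begin{enumerate}[i)]
\item The modifier of \cite{Sk1}, taken from \cite[Lemma~6.1]{II}, is
 admissible. It is smooth in $\xi$, and for $\xi$ in a compact subset of
 $\bX_a'$ and large $t$ it obeys
 \[
  \partial_tS_a=\xi^2+I_a^\lr(\partial_\xi S_a),\qquad
  \partial_\xi S_a=2t\xi+\vO(t^{1-\mu'})\quad\text{for some }\mu'>1/2.
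 \]
 (The regularization of $I^\lr_a$ used there does not affect these points.)
 Thus $\partial_t(S_a-S_a^0)=\vO(t^{-\mu-\mu'})$ is integrable, locally
 uniformly in $\xi$. The modifier of Subsection~\ref{subsec:coulomb}, extended
 to negative times by the symmetry above, is admissible too: there
 $S_a-S_a^0$ is eventually constant in $t$, locally uniformly on $\bX_a'$.
\item\label{it:change} Passing from $S_a^0$ to $S_a$ multiplies $W^\pm_\alpha$
 on the right by $\e^{\mp\i\vartheta_a(\pm p_a)}$. The fibers of this operator
 are unitary multiplication operators on $L^2(C_a)$, and by dominated
 convergence they are strongly continuous in $\lambda$. So it suffices to prove
 Theorems~\ref{thm:main} and~\ref{thm:wave} for $S_a^0$.
\end{enumerate}
\end{remarks}

\section{The main result and a local approximation}\label{sec:main}

The following contains the main theorem of \cite{Sk1} (Theorem~4.1 of the
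preprint).

\begin{thm}\label{thm:main}
Assume Condition~\ref{cond}, and let the modifiers be admissible. Then the
limits \eqref{eq:W} exist. For any two channels $\alpha$ and
$\beta=(b,\lambda^\beta,u^\beta)$ there is exactly one weakly continuous map
\[
 \vE^\alpha\cap\vE^\beta\ni\lambda\mapsto
 S_{\beta\alpha}(\lambda)\in\vL\big(L^2(C_a),L^2(C_b)\big)
\]
such that
\begin{equation}\label{eq:S}
 F_\beta(W_\beta^+)^*W_\alpha^-F_\alpha^{-1}
 =\int^\oplus_{\vE^\alpha\cap\vE^\beta}S_{\beta\alpha}(\lambda)\,\d\lambda.
\end{equation}
\end{thm}

From now on we take $S_a=S_a^0$. We shall derive the theorem from the next
statement. It says that, near a given energy, a scattering state is
approximated by a test function uniformly in the energy profile.

\begin{prop}\label{prop:approx}
The isometries $W^\pm_\alpha$ exist and intertwine $k_\alpha$ with $H$. Let
$g\in L^2(C_a)$, $\lambda_0\in\vE^\alpha$ and $\varepsilon>0$. Then there are
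$\psi^\pm\in\Cc(\bX)$ and an open interval $\vU\subset\vE^\alpha$ containing
$\lambda_0$ such that
\begin{equation}\label{eq:approx}
 \norm{W^\pm_\alpha\varphi^\alpha_{f,g}-f(H)\psi^\pm}
 \le\varepsilon\norm f_{L^2}
\end{equation}
for all bounded Borel functions $f$ vanishing outside $\vU$.
\end{prop}

\section{Graf's and Yafaev's convex functions}\label{sec:convex}

\begin{lemma}\label{lem:graf}
There is a convex $q\in C^\infty(\bX)$ such that $\nabla q(x)-x$ and all its
derivatives are bounded, and such that for every $b\in\vA$ we have
$\pi^b\nabla q(x)=0$ when $\abs{x^b}\le1$.
\end{lemma}

\begin{proof}
Define $d\vee b$ by $\bX^{d\vee b}=\bX^d+\bX^b$. Choose $C$ so that
$\abs{x^{d\vee b}}^2\le C(\abs{x^d}^2+\abs{x^b}^2)$ for all $d,b,x$. Choose
numbers $\nu_d\ge0$, inductively in $\dim\bX^d$, with $\nu_{a_{\min}}=0$ and
$\nu_{d'}>\nu_d+C(\nu_d+4)$ whenever $\dim\bX^{d'}>\dim\bX^d$. The function
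\[
 q_0(x)=\tfrac12\max_d\big(\abs{x_d}^2+\nu_d\big)
 =\tfrac12\abs x^2+\tfrac12\max_d\big(\nu_d-\abs{x^d}^2\big)
\]
is convex. If $d$ is a maximizer at $x$, then comparison with $a_{\min}$ gives
$\abs{x^d}^2\le\nu_d$. Almost everywhere $\nabla q_0(x)-x=-x^d$ for a maximizer
$d$, so this function is bounded.

If moreover $\abs{x^b}\le2$, then $d\ge b$. Otherwise $d'=d\vee b$ has
$\dim\bX^{d'}>\dim\bX^d$, and
$\nu_{d'}-\abs{x^{d'}}^2\ge\nu_{d'}-C(\nu_d+4)>\nu_d$ contradicts maximality.
Thus $q_0$ depends only on $x_b$ in $\{\abs{x^b}\le2\}$. Take $q=q_0*\rho$,
where $\rho\ge0$ is an even mollifier supported in the unit ball, and use
$\nabla q-x=(\nabla q_0-x)*\rho$.
\end{proof}

\begin{lemma}\label{lem:yaf}
For every $\epsilon>0$ there are a real $m\in C^\infty(\bX)$ and $c>0$ such
that the following holds for $\abs x\ge1$.
\begin{enumerate}[1)]
\item $m$ is homogeneous of degree one and $\nabla^2m\ge0$.
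\item\label{it:dir} $\nabla m\ne0$ and
 $\abs[\big]{\nabla m/\abs{\nabla m}-\hat x}\le\epsilon$.
\item\label{it:flat} For every $b\in\vA$, $\pi^b\nabla m(x)=0$ when
 $\abs{x^b}\le c\abs x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $L$ the set $\{q\le L\}$ is compact and convex and contains a large
ball about $0$. Let $m$ be its Minkowski functional, which is convex and
homogeneous of degree one. For $x\ne0$ the point $x'=x/m(x)$ satisfies
$q(x')=L$ and $x'\cdot\nabla q(x')\ge\abs{x'}^2-C\abs{x'}>0$. By the implicit
function theorem $m$ is smooth away from $0$, and
\[
 \nabla m(x)=\nabla q(x')\big/\big(x'\cdot\nabla q(x')\big).
\]
This gives \ref{it:dir} for large $L$, because $\nabla q(x')-x'$ is bounded. It
also gives $\pi^b\nabla m(x)=0$ for $\abs{x^b}\le m(x)$, hence \ref{it:flat}.
Finally, make $m$ smooth by changing it in $\{\abs x<1/2\}$.
\end{proof}

\section{Two commutator estimates}\label{sec:comm}

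Let $w$ be a real vector field on $\bX$, bounded with all its derivatives. Put
$A_w=w\cdot\nabla+\frac12\dv w$, which is skew-symmetric, and $w^b=\pi^bw$. For
$\phi\in\vH^2$,
\begin{equation}\label{eq:comm}
\begin{split}
 \Re\inp{H\phi,A_w\phi}={}&\Re\inp{\nabla\phi,(Dw)\nabla\phi}
 -\tfrac14\inp{\phi,(\Delta\dv w)\phi}\\
 &+\sum_b\Big(\Re\inp{V^b_\sr\phi,A_{w^b}\phi}
 -\tfrac12\inp{\phi,(w^b\cdot\nabla V^b_\lr)\phi}\Big).
\end{split}
\end{equation}
For $\phi\in\Cc$ this is integration by parts. One uses
$2\Re(\bar\phi A_w\phi)=\dv(w\abs\phi^2)$ and the fact that $V_b$ is constant
along $\bX_b$, so that only $w^b$ contributes to the term with $V_b$. The
general case follows by density. The same identity holds for $H^a$ on $\bX^a$,
with the sum over $b\le a$.

\subsection{A virial estimate for channel eigenfunctions}
For a given $a$ and $R\ge1$ define
\[
 \omega_R(y)=R\,\pi^a(\nabla q)(y/R),\qquad y\in\bX^a.
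\]
This is the gradient of a convex function on $\bX^a$. By Lemma~\ref{lem:graf},
\begin{equation}\label{eq:omega}
 \abs{\omega_R(y)-y}\le CR,\qquad 0\le D\omega_R\le C,\qquad
 \abs{\partial^\gamma\omega_R}\le C_\gamma R^{1-\abs\gamma}\quad
 (\abs\gamma\ge1).
\end{equation}
For $b\le a$ the component $\omega_R^b$ vanishes where $\abs{y^b}\le R$. Hence
$\abs{\omega_R^b(y)}\le C\abs{y^b}$ everywhere.

\begin{lemma}\label{lem:virial}
Every eigenfunction $u$ of $H^a$ satisfies
$\norm{(D\omega_R)\nabla u}\le CR^{-\mu/2}$ for $R\ge1$.
\end{lemma}

\begin{proof}
Let $\kappa\in\Cc(\bX^a)$ be real and equal to $1$ near $0$. Apply
\eqref{eq:comm} to $H^a$, $\phi=u$ and $w=\kappa(y/L)\omega_R$. The left side
is zero, since $A_w$ is skew-symmetric. For $L\ge R$ the derivatives of $w$ of
positive order are bounded uniformly in $L$, and $\abs{w^b}\le C\abs{y^b}$. By
dominated convergence we may let $L\to\infty$, so the right side vanishes also
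for $w=\omega_R$.

For this $w$ the second term is $\vO(R^{-2})$. The terms with index $b$ are
integrals over $\{\abs{y^b}\ge R\}$. They are $\vO(R^{-\mu})$, because
$\abs{y^b}\abs{\nabla V^b_\lr}\le C\inp{y^b}^{-\mu}$ and
$\inp{y^b}^{1+\mu}V^b_\sr u\in L^2$. Therefore
$\inp{\nabla u,(D\omega_R)\nabla u}\le CR^{-\mu}$. It remains to note that
$(D\omega_R)^2\le C\,D\omega_R$.
\end{proof}

\subsection{A radiation estimate}
Given $m$ as in Lemma~\ref{lem:yaf}, define a bounded operator
$G\colon\vH^1\to\vK:=\vH\oplus(\vH\otimes\bX)$ by
\[
 G\phi=\big(\inp x^{-\sigma/2}\phi,\ \inp x^{1/2}(\nabla^2m)\nabla\phi\big).
\]
Its adjoint, in the sense of distributions, is
\[
 G^*(h_1,h_2)=\inp x^{-\sigma/2}h_1-\dv\big(\inp x^{1/2}(\nabla^2m)h_2\big).
\]

\begin{lemma}\label{lem:smooth}
For every compact interval $\Lambda\subset\R\setminus\Tp$,
\[
 \int_\R\norm{G\e^{-\i tH}\phi}^2\,\d t\le C\norm\phi^2,\qquad
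 \phi\in\ran E(\Lambda).
\]
\end{lemma}

\begin{proof}
Put $\phi_t=\e^{-\i tH}\phi$ and use \eqref{eq:comm} with $w=\nabla m$. We have
$\Delta\dv w=\vO(\inp x^{-3})$, and $\inp{x^b}\ge c\inp x$ on $\supp w^b$ for
some $c>0$. With \eqref{eq:sr}, all terms on the right but the first are thus
bounded by $C\norm{\inp x^{-\sigma/2}\phi_t}^2_{\vH^2}$. For $\abs x\ge1$ we
have $\inp x(\nabla^2m)^2\le C\,\nabla^2m$. Hence
\[
 \norm{G\phi_t}^2\le C\Re\inp{H\phi_t,A_w\phi_t}
 +C'\norm{\inp x^{-\sigma/2}\phi_t}^2_{\vH^2}.
\]
Now $2\i\Re\inp{H\phi_t,A_w\phi_t}$ is the time derivative of
$\inp{\phi_t,A_w\phi_t}$, which is bounded by $C\norm\phi^2$. Integrate and use
\eqref{eq:kato}.
\end{proof}

\section{Quasi-modes}\label{sec:quasi}

Fix a channel $\alpha$, a function $g\in\Cc(C_a')$ and a compact interval
$\Lambda\subset\vE^\alpha$. We write
\[
 u=u^\alpha,\quad n=n_a,\quad I=I^\lr_a,\quad y=x^a,\quad z=x_a,\quad
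 r=\abs z,\quad k=\sqrt{\lambda-\lambda^\alpha}.
\]
All bounds are uniform in $\lambda\in\Lambda$. If $a=a_{\min}$, the variable
$y$ is absent, and if $n=1$ there are no angular derivatives.

\subsection{The phase}
Choose an open set $O\subset C_a$ containing $\supp g$, and
$\epsilon\in(0,1/6]$, such that $\abs{\pi^b\hat z}\ge6\epsilon$ for
$\hat z\in O$ and $b\not\le a$. In the cone
$\Gamma=\{\hat z\in O,\ \abs y\le5\epsilon r\}$ we have $\abs x\le2r$ and
$\abs{x^b}\ge\epsilon r$ for $b\not\le a$. Consequently
\begin{equation}\label{eq:I}
 \abs{\partial^\gamma I(x)}\le C_\gamma\inp r^{-\mu-\abs\gamma},\qquad
 x\in\Gamma.
\end{equation}
Take $r_0\ge1$ so large that $\abs{\omega_{\tau^\delta}(y)-y}\le\epsilon\tau$
for $\tau\ge r_0$. On the open set
$\Omega=\{\hat z\in O,\ \abs y<4\epsilon r,\ r>r_0\}$ define
$\theta=\theta_0+\theta_1$ by
\[
 \theta_0=-\int_0^rI(\tau\hat z)\,\d\tau,\qquad
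 \theta_1=\int_r^\infty\Big(I\big(\tau\hat z+\omega_{\tau^\delta}(y)\big)
 -I(\tau\hat z)\Big)\,\d\tau.
\]
All points at which $I$ is evaluated lie in $\Gamma$, and so do the segments
used below. The derivative $\partial_r$ is taken at fixed $(y,\hat z)$.

\begin{lemma}\label{lem:phase}
The function $\theta$ is smooth in $\Omega$, and there
\begin{gather}
 \abs{\theta_1}\le C\big(\abs yr^{-\mu}+r^{\delta-\mu}\big),\qquad
 \abs\theta\le Cr^{1-\mu},\qquad\abs{\nabla\theta}\le Cr^{-\mu},
 \label{eq:th1}\\
 \abs{I(x)+\partial_r\theta}+\abs{\nabla\theta}^2+\abs{\Delta\theta}
 \le Cr^{-\sigma},\label{eq:th2}\\
 \abs{\nabla_y\theta\cdot\nabla u}\le N_r(y),\quad\text{where }
 \norm{N_r}_{L^2(\bX^a)}\le Cr^{-\sigma}.\label{eq:th3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, \eqref{eq:I} and the mean value theorem, the integrand of
$\theta_1$ and its derivatives in $\hat z$ are
$\vO((\abs y+\tau^\delta)\tau^{-1-\mu})$. Since $\delta<\mu$, we obtain the
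bound on $\theta_1$. We also see that $\theta$ and its derivatives in $\hat z$
are $\vO(r^{1-\mu})$. Next,
\[
 \partial_r\theta=-I\big(z+\omega_{r^\delta}(y)\big)
 =-I(x)+\vO(r^{\delta-1-\mu}).
\]
With $R=r^\delta$, the derivative
$\partial_r\omega_R(y)=\delta r^{-1}(\omega_R(y)-D\omega_R(y)y)$ is bounded in
$\Omega$, so $\partial_r^2\theta=\vO(r^{-1-\mu})$. In polar coordinates these
bounds give $\nabla_z\theta=\vO(r^{-\mu})$ and
$\Delta_z\theta=\vO(r^{-1-\mu})$.

For the internal variables we have
\[
 \nabla_y\theta=\int_r^\infty D\omega_{\tau^\delta}(y)\,
 (\nabla_yI)\big(\tau\hat z+\omega_{\tau^\delta}(y)\big)\,\d\tau.
\]
By \eqref{eq:omega} this is $\vO(r^{-\mu})$, and one more derivative gives
$\Delta_y\theta=\vO(r^{-\mu-\delta})$. In view of \eqref{eq:param} this proves
\eqref{eq:th1} and \eqref{eq:th2}. Since $D\omega_R$ is symmetric, the same
formula shows that
\[
 \abs{\nabla_y\theta\cdot\nabla u}\le N_r(y):=C\int_r^\infty\tau^{-1-\mu}
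 \abs[\big]{D\omega_{\tau^\delta}(y)\nabla u(y)}\,\d\tau.
\]
Minkowski's inequality and Lemma~\ref{lem:virial} give
$\norm{N_r}\le Cr^{-\mu-\delta\mu/2}$.
\end{proof}

\subsection{The cut-off and the error}
Take $m$ and $c$ from Lemma~\ref{lem:yaf} with the above $\epsilon$, and let
$G$ be the corresponding operator. Let
$\chi_0\in C^\infty(\bX\setminus\{0\})$ be real and homogeneous of degree zero,
with $\chi_0(\xi)=1$ for $\abs{\xi^a}\le\epsilon\abs\xi/2$ and $\chi_0(\xi)=0$
for $\abs{\xi^a}\ge\epsilon\abs\xi$. For $\abs x\ge1$ put
\[
 \chi=\chi_0(\nabla m),\qquad\eta=(\nabla\chi_0)(\nabla m),\qquad
 \text{so that}\quad\nabla\chi=(\nabla^2m)\eta.
\]
Both $\chi$ and $\eta$ are homogeneous of degree zero. By
Lemma~\ref{lem:yaf}\,\ref{it:dir} they vanish unless
$\abs y\le2\epsilon\abs x$, hence unless $\abs y\le3\epsilon r$. By
Lemma~\ref{lem:yaf}\,\ref{it:flat}, $\chi=1$ and $\eta=0$ for $\abs y\le cr$.

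Let $\kappa\in C^\infty(\R)$ vanish for $r\le2r_0$ and equal $1$ for
$r\ge3r_0$. With $c_k=\e^{-\i\pi(n-1)/4}(4\pi k)^{-1/2}$ define
\begin{equation}\label{eq:Psi}
 v=c_k\,\kappa(r)\,r^{(1-n)/2}\e^{\i kr}g(\hat z),\qquad
 \Phi=\e^{\i\theta/(2k)}u(y)v(z),\qquad\Psi_\lambda=\chi\Phi.
\end{equation}
The support of $\Psi_\lambda$ stays inside $\Omega$, and we extend it by zero.

\begin{lemma}\label{lem:quasi}
The functions $\Psi_\lambda$ are locally in $\vH^2$, and there is a continuous
map $h\colon\Lambda\to\vK$ such that $(H-\lambda)\Psi_\lambda=G^*h(\lambda)$.
\end{lemma}

\begin{proof}
Recall that $u$ has two derivatives in $L^2$, that $\nabla\theta$ and
$\Delta\theta$ are bounded, and that $\sigma>1$. So
$\inp x^{-\sigma/2}\Psi_\lambda$ and its Laplacian belong to $\vH$. By
dominated convergence,
$\lambda\mapsto\inp x^{-\sigma/2}\Psi_\lambda\in\vH^2$ is continuous.

Using $H^au=\lambda^\alpha u$ we compute
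\begin{equation}\label{eq:error}
 (H-\lambda)\Psi_\lambda=\chi\,\e^{\i\theta/(2k)}Z+\Phi\Delta\chi
 +I^\sr_a\Psi_\lambda-2\dv(\Phi\nabla\chi),
\end{equation}
where
\begin{align*}
 Z={}&u\,(-\Delta_z-k^2)v-\tfrac\i k\,u\,\nabla_z\theta\cdot
 (\nabla v-\i k\hat zv)-\tfrac\i k(\nabla_y\theta\cdot\nabla u)\,v\\
 &+\Big(I(x)+\partial_r\theta+\tfrac1{4k^2}\abs{\nabla\theta}^2
 -\tfrac\i{2k}\Delta\theta\Big)uv.
\end{align*}
We have $(-\Delta_z-k^2)v=\vO(r^{(1-n)/2-2})$,
$\nabla v-\i k\hat zv=\vO(r^{(1-n)/2-1})$ and $\Delta\chi=\vO(r^{-2})$. By
Lemma~\ref{lem:phase}, the first two terms of \eqref{eq:error} are bounded by
\[
 C\,1_\Omega\,r^{(1-n)/2}\big(r^{-\sigma}\abs{u(y)}+N_r(y)\big).
\]
The squared $L^2_{\sigma/2}$-norm of this function is at most
$C\int_1^\infty r^{-\sigma}\,\d r<\infty$. By dominated convergence the two
terms are continuous in $\lambda$ with values in $L^2_{\sigma/2}$. The same
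holds for $I_a^\sr\Psi_\lambda$, by \eqref{eq:sr} and the first paragraph. Let
$h_1(\lambda)$ be $\inp x^{\sigma/2}$ times the sum of these three terms.

Since $\nabla\chi=(\nabla^2m)\eta$, the last term of \eqref{eq:error} equals
$G^*(0,h_2(\lambda))$ with $h_2(\lambda)=2\inp x^{-1/2}\Phi\eta$. This function
is bounded by
$C\,r^{-n/2}\abs{u(y)}1_{\{cr\le\abs y\le3\epsilon r\}}$, which is square
integrable because
\[
 \int_{\bX^a}\abs{u(y)}^2\int_{\{cr\le\abs y\le3\epsilon r\}}
 \frac{\d r}r\,\d y\le C\norm u^2.
\]
By dominated convergence $h_2$ is continuous too. Take $h=(h_1,h_2)$.
\end{proof}

\section{Formula for $W_\alpha^+$ and proof of the main result}
\label{sec:formula}

\subsection{Wave packets}
We keep the notation of Section~\ref{sec:quasi}. For $f\in\Cc(\R)$ supported in
the interior of $\Lambda$, put
\[
 \psi_f(t)=\int\e^{-\i t\lambda}f(\lambda)\Psi_\lambda\,\d\lambda,\qquad
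 h_f(t)=\int\e^{-\i t\lambda}f(\lambda)h(\lambda)\,\d\lambda.
\]
By the Plancherel theorem and the Riemann--Lebesgue lemma,
$h_f\in L^2(\R;\vK)$ and $h_f(t)\to0$ as $\abs t\to\infty$. The next lemma is
proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:packet}
We have $\psi_f\in C^1(\R;\vH)$ with $\i\psi_f'=\psi_{\lambda f}$, and
\[
 \lim_{t\to-\infty}\norm{\psi_f(t)}=0,\qquad
 \lim_{t\to+\infty}\norm{\psi_f(t)-U_\alpha(t)\varphi^\alpha_{f,g}}=0.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
As $g$, $\Lambda$ and $f$ vary, the vectors $\varphi^\alpha_{f,g}$ above span a
dense subspace of $L^2(\bX_a)$. Lemma~\ref{lem:quasi} gives
\begin{equation}\label{eq:weak}
 \inp{H\phi,\psi_f(t)}-\inp{\phi,\psi_{\lambda f}(t)}=\inp{G\phi,h_f(t)},
\end{equation}
first for $\phi\in\Cc(\bX)$ and then, by density, for $\phi\in\vH^2$.

\Step{I}
Let $\zeta\in\C\setminus\R$ and $f_\zeta=f/(\lambda-\zeta)$. Apply
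\eqref{eq:weak} to $f_\zeta$ and $\phi=(H-\bar\zeta)^{-1}\phi'$ with
$\phi'\in\vH$ arbitrary. This gives
\[
 \norm{\psi_{f_\zeta}(t)-(H-\zeta)^{-1}\psi_f(t)}
 \le C\norm{h_{f_\zeta}(t)}\to0.
\]
By Lemma~\ref{lem:packet} and density,
\begin{equation}\label{eq:inter}
 \slim_{t\to+\infty}\big(f_0(H)U_\alpha(t)-U_\alpha(t)f_0(k_\alpha)\big)=0
\end{equation}
for $f_0=(\cdot-\zeta)^{-1}$. By the Stone--Weierstrass theorem,
\eqref{eq:inter} holds for all continuous $f_0$ vanishing at infinity. Taking
$f_0$ supported in $\Lambda$ and equal to $1$ on $\supp f$, we find that
$(1-E(\Lambda))\psi_f(t)\to0$ as $t\to+\infty$.

\Step{II}
For $\phi\in\ran E(\Lambda)$, \eqref{eq:weak} yields
\[
 \tfrac{\d}{\d t}\inp{\phi,\e^{\i tH}\psi_f(t)}
 =\i\inp{G\e^{-\i tH}\phi,h_f(t)}.
\]
By Lemma~\ref{lem:smooth} the integral of the right side over $[t_1,t_2]$ is
bounded by $C\norm\phi\,\norm{h_f}_{L^2([t_1,t_2];\vK)}$. So
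$E(\Lambda)\e^{\i tH}\psi_f(t)$ converges in norm as $t\to+\infty$. By Step~I
and Lemma~\ref{lem:packet}, the limit $W^+_\alpha\varphi^\alpha_{f,g}$ exists
and lies in $\ran E(\Lambda)$. Hence $W^+_\alpha$ exists, and by
\eqref{eq:inter} it intertwines $k_\alpha$ with $H$. Since $\psi_f(t)\to0$ as
$t\to-\infty$, we also obtain
\begin{equation}\label{eq:formula}
 \inp{\phi,W^+_\alpha\varphi^\alpha_{f,g}}
 =\i\int_\R\inp{G\e^{-\i tH}\phi,h_f(t)}\,\d t,\qquad\phi\in\ran E(\Lambda).
\end{equation}

\Step{III}
We prove \eqref{eq:approx} for $W^+_\alpha$. As this operator is isometric, we
may assume $g\in\Cc(C_a')$. Choose $\Lambda$ with $\lambda_0$ in its interior.
For a smooth, compactly supported $h_0\in\vK$ put
$\psi^+=2\pi\i\,G^*h_0\in\Cc(\bX)$. By Fourier inversion,
$\inp{\phi,f(H)\psi^+}$ equals the right side of \eqref{eq:formula} with
$h(\lambda)$ replaced by the constant $h_0$. Subtract the two identities, and
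use Lemma~\ref{lem:smooth} and the Plancherel theorem. This gives
\[
 \norm{W^+_\alpha\varphi^\alpha_{f,g}-f(H)\psi^+}
 \le C\norm f_{L^2}\sup_{\lambda\in\supp f}\norm{h(\lambda)-h_0},
\]
with $C$ independent of $f$ and $h_0$. Choose $h_0$ close to $h(\lambda_0)$.
Since $h$ is continuous, \eqref{eq:approx} follows for $f\in\Cc(\vU)$ if
$\vU\subset\Lambda$ is a small enough interval about $\lambda_0$. By
\eqref{eq:density} both vectors in \eqref{eq:approx} depend continuously on
$f\in L^2(\vU)$, so the bound extends to bounded Borel functions.

\Step{IV}
Let $\bar\alpha=(a,\lambda^\alpha,\overline{u^\alpha})$. Complex conjugation
commutes with $H$, and
\[
 \overline{U_\alpha(-t)\varphi}=U_{\bar\alpha}(t)\bar\varphi,\qquad
 \overline{\varphi^\alpha_{f,g}}
 =\varphi^{\bar\alpha}_{\bar f,\,\bar g(-\,\cdot\,)}.
\]
So the assertions for $W^-_\alpha$ follow from those for $W^+_{\bar\alpha}$.
\end{proof}

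\subsection{End of the proof, weak continuity}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the intertwining property, \eqref{eq:S} holds with some measurable family of
contractions $S(\lambda)$, unique up to a null set. For
$\lambda\in\vE^\alpha\cap\vE^\beta$ and small $\ell>0$, let
$J=[\lambda-\ell,\lambda+\ell]$ and let $S^\ell(\lambda)$ be the average of $S$
over $J$. This is a contraction depending continuously on $\lambda$. For unit
vectors $g\in L^2(C_a)$ and $g'\in L^2(C_b)$,
\[
 \inp{g',S^\ell(\lambda)g}=\abs J^{-1}
 \inp[\big]{W^+_\beta\varphi^\beta_{1_J,g'},W^-_\alpha\varphi^\alpha_{1_J,g}}.
\]
Given $\lambda_0$ and $\varepsilon\in(0,1)$, take $\psi^+$ for $(\beta,g')$ and
$\psi^-$ for $(\alpha,g)$ from Proposition~\ref{prop:approx}. For $\lambda$
near $\lambda_0$ and small $\ell$,
\[
 \abs[\Big]{\inp{g',S^\ell(\lambda)g}-\abs J^{-1}\inp{\psi^+,E(J)\psi^-}}
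 \le3\varepsilon.
\]
By \eqref{eq:density} the second term tends to
$\inp{\psi^+,E'(\lambda)\psi^-}$ as $\ell\to0$, uniformly near $\lambda_0$.
Covering a compact set by finitely many such neighbourhoods, we see that
$\inp{g',S^\ell(\cdot)g}$ is uniformly Cauchy on it as $\ell\to0$.

Thus $S^\ell(\lambda)$ converges weakly for every $\lambda$, and the limit
$S_{\beta\alpha}(\lambda)$ is weakly continuous. By Lebesgue's differentiation
theorem, applied to countably many pairs $g,g'$, it equals $S(\lambda)$ almost
everywhere. Two weakly continuous maps that agree almost everywhere on an open
set coincide, which proves uniqueness. General admissible modifiers are covered
by Remark~\ref{rem:mod}\,\ref{it:change}.
\end{proof}

\section{Wave matrices and the full scattering matrix}\label{sec:further}

Proposition~\ref{prop:approx} also gives the second main result of \cite{Sk1}.
Both statements of this section hold for all admissible modifiers.

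\begin{thm}\label{thm:wave}
Let $s>1/2$. There are unique strongly continuous maps
$\vE^\alpha\ni\lambda\mapsto W^\pm_\alpha(\lambda)\in\vL(L^2(C_a),L^2_{-s})$
such that
\begin{equation}\label{eq:wave}
 W^\pm_\alpha f(k_\alpha)\varphi
 =\int f(\lambda)W^\pm_\alpha(\lambda)(F_\alpha\varphi)(\lambda)\,\d\lambda
\end{equation}
for all $\varphi\in L^2(\bX_a)$ and all bounded Borel $f$ with compact support
in $\vE^\alpha$.
\end{thm}

\begin{proof}
With $J$ as in Subsection~\ref{subsec:end}, put
$W^\ell(\lambda)g=\abs J^{-1}W^\pm_\alpha\varphi^\alpha_{1_J,g}\in\ran E(J)$.
By \eqref{eq:density}, $\norm{\inp x^{-s}E(J)}\le C\abs J^{1/2}$ locally
uniformly. Hence $W^\ell(\lambda)$ is bounded in $\vL(L^2(C_a),L^2_{-s})$,
uniformly in $\ell$ and locally uniformly in $\lambda$. By \eqref{eq:approx}
it also follows that, for $\lambda$ near $\lambda_0$ and small $\ell$,
\[
 \norm[\big]{W^\ell(\lambda)g-\abs J^{-1}E(J)\psi^\pm}_{L^2_{-s}}
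 \le C\varepsilon.
\]
As before, $W^\ell(\cdot)g$ converges locally uniformly to a continuous limit
$W^\pm_\alpha(\cdot)g$.

For continuous $f$ with compact support in $\vE^\alpha$ we have
$\int f(\lambda)W^\ell(\lambda)g\,\d\lambda
=W^\pm_\alpha\varphi^\alpha_{f_\ell,g}$, where $f_\ell$ is the moving average
of $f$. Letting $\ell\to0$ gives
$W^\pm_\alpha\varphi^\alpha_{f,g}
=\int f(\lambda)W^\pm_\alpha(\lambda)g\,\d\lambda$. This identity determines
$W^\pm_\alpha(\cdot)$, and it extends to \eqref{eq:wave} by linearity and
continuity.
\end{proof}

For each $a\ne a_{\max}$ fix an orthonormal basis of eigenfunctions for the
pure point subspace of $H^a$, and let $\alpha$ run over the resulting channels.
On a component of $\R\setminus\Tp$ the space
$\mathcal G=\bigoplus_{\lambda^\alpha<\lambda}L^2(C_a)$ does not depend on
$\lambda$. We now use the theorem of \cite{De} that the operators
$\bigoplus_\alpha W^\pm_\alpha$ are unitary onto the continuous subspace of
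$H$.

\begin{corollary}\label{cor:full}
On each component of $\R\setminus\Tp$, the matrix
$S(\lambda)=(S_{\beta\alpha}(\lambda))_{\beta\alpha}$ is a weakly continuous
family of contractions on $\mathcal G$. It is unitary for almost every
$\lambda$, and it is strongly continuous at each point where it is unitary.
\end{corollary}

\begin{proof}
The scattering operator is unitary, so almost all its fibers are unitary. By
Theorem~\ref{thm:main}, each finite submatrix of $S(\lambda)$ is then a
contraction for every $\lambda$. So $S(\lambda)$ is a contraction, and it is
weakly continuous since its entries are. If $S(\lambda_0)$ is unitary, then
\[
 \norm{S(\lambda)g-S(\lambda_0)g}^2
 \le2\norm g^2-2\Re\inp{S(\lambda)g,S(\lambda_0)g}\to0
 \quad\text{as }\lambda\to\lambda_0.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:packet}}\label{sec:app}

Write $\varphi=\varphi^\alpha_{f,g}$. By \eqref{eq:Psi},
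\begin{gather*}
 \psi_f(t,x)=\e^{-\i t\lambda^\alpha}\chi(x)u(y)\kappa(r)r^{(1-n)/2}
 g(\hat z)\,Y(t,x),\\
 Y(t,x)=\int_0^\infty\e^{\i(kr-tk^2)}B_x(k)\,\d k,\qquad
 B_x(k)=2kc_k\,f(\lambda^\alpha+k^2)\,\e^{\i\theta(x)/(2k)}.
\end{gather*}
The functions $B_x$ are supported in a fixed compact subset of $(0,\infty)$,
and $\abs{\partial_k^jB_x}\le C_jr^{j(1-\mu)}$ by \eqref{eq:th1}. A part of $Y$
that is bounded by a function of $r$ contributes to $\norm{\psi_f(t)}$ at most
a constant times the $L^2((1,\infty),\d r)$-norm of that function. Let
$M=4\max_{\lambda\in\Lambda}k$.

\Step{I}
Suppose $r\ge Mt$, which is automatic for $t\le0$. Then $r-2tk$ is bounded
below by a positive multiple of $r+\abs t$ on $\supp B_x$. One integration by
parts gives
\[
 \abs{Y(t,x)}\le C(r+\abs t)^{-\mu}.
\]
So this region contributes $\vO(\abs t^{1/2-\mu})$ to the norm, and the limit
as $t\to-\infty$ follows. For $t$ in a bounded set we get $\abs Y\le Cr^{-\mu}$
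for all $r\ge1$. The same holds with $f$ replaced by $\lambda f$. By dominated
convergence, $\psi_f\in C^1(\R;\vH)$ and $\i\psi_f'=\psi_{\lambda f}$.

\Step{II}
Suppose $1\le r\le Mt$, and put $k_0=r/(2t)$. Completing the square and
inserting the Fourier representation of $B_x$, we find
\[
 Y(t,x)=\Big(\frac\pi{\i t}\Big)^{1/2}\e^{\i r^2/(4t)}\,(2\pi)^{-1/2}
 \int\e^{\i\tau^2/(4t)}\e^{\i\tau k_0}\hat B_x(\tau)\,\d\tau.
\]
Replacing $\e^{\i\tau^2/(4t)}$ by $1$ causes an error of at most
\[
 Ct^{-3/2}\int\tau^2\abs{\hat B_x(\tau)}\,\d\tau
 \le Ct^{-3/2}\sum_{j\le3}\norm{\partial_k^jB_x}_{L^2}\le Ct^{3/2-3\mu}.
\]
This contributes $\vO(t^{2-3\mu})$ to the norm, which tends to $0$ since
$\mu>2/3$. What remains is $(\pi/\i t)^{1/2}\e^{\i r^2/(4t)}B_x(k_0)$, and this
vanishes for $r\ge Mt$. Now use
$\hat\varphi(k\hat z)=2^{1/2}k^{1-n/2}f(\lambda^\alpha+k^2)g(\hat z)$ and the
value of $c_k$. Up to $o(1)$ in $\vH$ as $t\to+\infty$,
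\[
 \e^{\i t\lambda^\alpha}\psi_f(t,x)=\chi(x)\kappa(r)u(y)\,(2\i t)^{-n/2}
 \e^{\i r^2/(4t)+\i t\theta(x)/r}\,\hat\varphi\big(z/(2t)\big).
\]

\Step{III}
Substitute $z=2t\xi$. Then $t\theta_0/r=-\int_0^tI(2\tau\xi)\,\d\tau$. For
fixed $y$ and $\xi\in\supp\hat\varphi$ we have $\chi\kappa\to1$, and
$t\theta_1/r\to0$ by \eqref{eq:th1}. Define $\varphi_t$ by
$\hat\varphi_t(\xi)=\e^{-\i\int_0^tI(2\tau\xi)\,\d\tau}\hat\varphi(\xi)$. By
dominated convergence in $(y,\xi)$, again up to $o(1)$ in $\vH$,
\[
 \e^{\i t\lambda^\alpha}\psi_f(t,x)=u(y)\,(2\i t)^{-n/2}\e^{\i r^2/(4t)}\,
 \hat\varphi_t\big(z/(2t)\big).
\]
On the other hand,
$\e^{\i t\lambda^\alpha}U_\alpha(t)\varphi=u\otimes\e^{-\i tp_a^2}\varphi_t$.
By the explicit kernel of $\e^{-\i tp_a^2}$, this is given by the same
expression with $\varphi_t$ replaced by $\e^{\i z^2/(4t)}\varphi_t$. By
\eqref{eq:I}, the $\xi$-derivatives of $\int_0^tI(2\tau\xi)\,\d\tau$ are
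$\vO(t^{1-\mu})$ on $\supp\hat\varphi$. The two vectors therefore differ in
norm by
\[
 \norm{(\e^{\i z^2/(4t)}-1)\varphi_t}
 \le(4t)^{-1}\norm{\Delta\hat\varphi_t}\le Ct^{1-2\mu},
\]
which tends to $0$. \qed

\end{document}
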